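# On the Stability and the Accuracy of Larson's Hypercube Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson's approximation replaces the $2^N$ balance equations of the hypercube queueing model by $N$ nonlinear equations for the workloads of the units. We show that these equations can have many solutions, that every solution can be far from the exact workloads, and that Larson's iteration can oscillate forever, already with twenty units at half load. We prove a ceiling, valid for all fixed-preference dispatch policies, on the workloads that the method can assign to a busy region. For a station backed by a reserve, this ceiling is the sharp threshold between asymptotic exactness and failure. We then give equations that agree with Larson's at equal workloads. For every system they have a unique solution, a globally contracting iteration and a computable error bound.

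**Keywords.** Hypercube queueing model, emergency service systems, Erlang loss system, fixed point approximations, contraction inequalities, associated random variables.

## 1 Introduction

Consider $N\ge2$ service units. For each permutation $\sigma$ of $\{1,\dots,N\}$, called a *list*, calls arrive as an independent Poisson process of rate $\lambda_\sigma\ge0$, and $\lambda=\sum_\sigma\lambda_\sigma>0$. A call goes to the first free unit among $\sigma(1),\sigma(2),\dots$ and is lost if all units are busy. Service times are independent and exponential with mean one.

The vector $\xi\in\{0,1\}^N$ of busy indicators is an irreducible Markov chain, the hypercube model of Larson [8]. This article concerns the approximation of its stationary *workloads* $y_i=\mathbb P(\xi_i=1)$. If $S(\sigma,i)$ is the set of units preceding $i$ in $\sigma$, they satisfy
$$
y_i=\sum_\sigma\lambda_\sigma\,\mathbb P\big(\xi_l=1\text{ for all }l\in S(\sigma,i),\ \xi_i=0\big).\tag{1.1}
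$$

These equations are not closed. The total $K=\sum_i\xi_i$, however, has the Erlang law $\mathbb P(K=k)\propto\lambda^k/k!$, $0\le k\le N$, whatever the lists are. Put
$$
p_j=\frac{\mathbb E[K(K-1)\cdots(K-j+1)]}{N(N-1)\cdots(N-j+1)},\qquad r=p_1,\qquad Q_j=\frac{p_j-p_{j+1}}{r^j(1-r)}\quad(0\le j<N).
$$
Thus $r$ is the exact average workload, and $Q_0=1$. In 1975 Larson [9] closed (1.1) by treating the units as independent and multiplying each term by a correction factor $Q_j$. With
$$
R_i(x)=\sum_\sigma\lambda_\sigma\,Q_{|S(\sigma,i)|}\prod_{l\in S(\sigma,i)}x_l,\qquad\varphi(t)=\frac t{1+t},
$$
the closed equations $x_i=(1-x_i)R_i(x)$ read
$$
x_i=\varphi(R_i(x)),\qquad1\le i\le N.\tag{1.2}
$$
Larson's algorithm starts from $x^0=(r,\dots,r)$ and restores the correct total after each substitution:
$$
x^{t+1}=\mathcal L(x^t),\qquad\mathcal L_i(x)=Nr\,\frac{\varphi(R_i(x))}{\sum_l\varphi(R_l(x))}.\tag{1.3}
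$$
We call the nonnegative solutions of (1.2) *plain solutions*, and the nonnegative fixed points of $\mathcal L$ *normalized solutions*. Both exist by Brouwer's theorem.

This procedure and its extensions, by Jarvis [6] and by Budge, Ingolfsson and Erkut [1], are standard tools for planning ambulance and police fleets. Their support is mainly empirical: Larson and Odoni [10, Section 5.5] report errors of one or two percent. The closest theoretical results are those of Goldberg and Szidarovszky [3] and of [1], which prove convergence for restricted versions of such procedures. To our knowledge, three questions about Larson's method have remained open. Is the solution unique? Does the algorithm always converge? Is the answer always close to the exact one?

We answer all three in the negative, and we construct a closure that is well posed for every system. Throughout, we treat the model with lost calls and equal service rates. Variants with a waiting line or unequal service times are not analysed.

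Section 1.1 presents two families of systems and Section 1.2 states the results. Section 2 studies the correction factors. Section 3 treats the threshold for a station with a reserve, and Section 4 treats the new closure. The appendix contains the twenty-unit computations and the construction of multiple solutions.

### 1.1 Two families of dispatch systems

#### 1.1.1 A station with a reserve

The fleet consists of a station $A$ with $n$ units and a reserve $B$ with $m=N-n$ units. Every call lists $A$ in uniformly random order, then $B$ in uniformly random order. If $x$ equals $a$ on $A$ and $b$ on $B$, then $R_i(x)$ takes the two values
$$
R_A=\frac\lambda n\sum_{j<n}Q_ja^j,\qquad R_B=\frac\lambda m\,a^n\sum_{j<m}Q_{n+j}b^j.\tag{1.4}
$$
When $m=n$, the same formulae hold for $n$ lists of equal rate obtained by rotating $A$ and $B$ simultaneously. That system therefore has the same iterates (1.3).

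#### 1.1.2 Several stations sharing a reserve

There are $M\ge2$ stations with $n$ units each, and a reserve with $3Mn$ units. Each station generates calls at rate $n$. A call lists its own station, then the reserve, then all remaining units, each of the three blocks in uniformly random order. Here $N=4Mn$ and $\lambda/N=1/4$.

### 1.2 Statement of the main results

The first theorem concerns convergence and uniqueness. It is proved in the appendix.

**Theorem 1.1.**

1. *In the system of Section 1.1.1 with $n=m=\lambda=10$, algorithm (1.3) does not converge. The workload it assigns to the units of $A$ lies in $[0.49,0.60]$ at every even step and in $[0.91,1]$ at every odd step.*
2. *If $N=20$ and each cyclic rotation of $(1,\dots,20)$ has rate $1/2$, there are at least three plain solutions in $(0,1)^N$.*
3. *For each $M\ge2$ there is $\delta>0$ such that, for all large $n$, the system of Section 1.1.2 has at least $2^M-1$ normalized solutions in $(0,1)^N$, at mutual distance at least $\delta$ in the supremum norm.*

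Damping may suppress an oscillation, but it does not change the solutions. The next theorem restricts the solutions of every system.

**Theorem 1.2.** *Let $\lambda_\sigma>0$ and $1\le n<N$, and let $\varepsilon>0$ satisfy $\varepsilon(1+\varepsilon)^n\ge(1+\lambda)/\lambda_\sigma$. Every normalized solution satisfies*
$$
\big(x_{\sigma(1)}\cdots x_{\sigma(n)}\big)^{1/n}<(1+\varepsilon)\,r\,p_n^{-1/n}.\tag{1.5}
$$
*Every plain solution either satisfies (1.5) or has $x_{\sigma(j)}\ge1/(1+\varepsilon)$ for all $j>n$.*

Suppose that $N\to\infty$, $\lambda/N\to\rho\in(0,1)$, $n/N\to\alpha\in(0,1)$ and $\lambda_\sigma\ge e^{-o(N)}$. Then one may take $\varepsilon\to0$. By Lemma 2.2 below, the right side of (1.5) tends to
$$
a_*=a_*(\alpha,\rho)=\rho\,\exp\Big(\frac1\alpha\int_0^\alpha\log^+\frac{1-t}{\rho}\,dt\Big)\in(\rho,1).\tag{1.6}
$$
This ceiling does not depend on how much of the demand falls on the $n$ units concerned. The following theorem shows that it is the exact threshold for a station with a reserve.

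**Theorem 1.3.** *In the system of Section 1.1.1, let $N\to\infty$ with $n/N\to\alpha\in(0,1)$ and $\lambda/n\to\ell\in(0,1]$. Put $\rho=\alpha\ell$. The exact workloads tend to $\ell$ on $A$ and to $0$ on $B$. Every plain or normalized solution takes a constant value $a$ on $A$ and a constant value $b$ on $B$, and the following hold.*

1. *For any choice of normalized solutions,*
$$a\to\min(\ell,a_*),\qquad b\to\frac{\alpha}{1-\alpha}\,(\ell-a_*)^+ .$$
2. *If $\ell>a_*$, then $(a,b)\to(1,1)$ for any choice of plain solutions.*
3. *If $\ell>a_*$ and $\delta>0$, then for all large $N$ the value of $x^t$ on $A$ is within $\delta$ of $\rho$ for every even $t$, and within $\delta$ of $\ell$ for every odd $t$.*

For the last result we need some notation. Lemma 2.1 gives an explicit random variable $\theta\in(0,1)$ with $\mathbb E\theta^j=p_j$ for $0\le j\le N$. For $u\in[0,1]$ set
$$
f(u,\theta)=\begin{cases}u\theta/r,&u\le r,\\[2pt] 1-(1-u)(1-\theta)/(1-r),&u\ge r.\end{cases}
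$$
On $\mathcal X=\{x\in[0,1]^N:\sum_ix_i=Nr\}$ define
$$
G_i(x)=\sum_\sigma\lambda_\sigma\,\mathbb E\Big[\big(1-f(x_i,\theta)\big)\prod_{l\in S(\sigma,i)}f(x_l,\theta)\Big],\qquad F_i(x)=Nr\,\frac{G_i(x)}{\sum_lG_l(x)}.\tag{1.7}
$$
Let $\omega_d$ be the largest total rate of calls that have two given distinct units among their first $d$ choices:
$$
\omega_d=\max_{i\ne l}\ \sum_{\sigma:\ i,l\in\{\sigma(1),\dots,\sigma(d)\}}\lambda_\sigma .
$$

**Theorem 1.4.** *For every $N\ge2$ and all rates $(\lambda_\sigma)$, the following hold.*

1. *At $x=(r,\dots,r)$ one has $F_i(x)=(1-x_i)R_i(x)$, and the equality holds list by list.*
2. *The map $T(x)=(\lambda x+F(x))/(1+\lambda)$ sends $\mathcal X$ into itself, and*
$$\|T(x)-T(x')\|_1\le\frac\lambda{1+\lambda}\,\|x-x'\|_1 .$$
*Hence $x=F(x)$ has a unique solution $x^*\in\mathcal X$, and $\|x-x^*\|_1\le\|x-F(x)\|_1$ for all $x\in\mathcal X$.*
3. *For $1\le d\le N$,*
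$$\frac1N\,\|x^*-y\|_1\le\omega_d+\frac\lambda N\Big(2\|x^*\|_\infty^d+\frac{d^3}{3(N-1)}\Big).$$

*Moreover, in the setting of Theorem 1.3, $\|x^*-y\|_\infty\to0$ for all $\alpha$ and $\ell$.*

We note three consequences.

- **Failure occurs at every average load $\rho\in(0,1)$.** The inequality $\ell>a_*(\rho/\ell,\rho)$ holds at $\ell=1$, hence for all $\ell$ close to $1$. The plain equations then describe an almost idle reserve as almost always busy.
- **Normalization does not improve the worst case.** For $\ell=1$ and $\rho\ge1/2$, formula (1.6) gives $a_*=\rho\exp((\rho-1-\log\rho)/\rho)$. At half load the exact workloads tend to $(1,0)$, while the normalized solutions tend to $(2/e,\,1-2/e)$. As $\rho\uparrow1$ we have $1-a_*\sim1-\rho$, so the limiting error on the reserve tends to $1$.
- **The new closure is asymptotically exact for spread-out lists.** Its mean error vanishes as $N\to\infty$ if $\lambda/N$ stays bounded, $\|x^*\|_\infty$ stays away from $1$, and $\omega_d\to0$ for each fixed $d$. We do not claim that it is more accurate than Larson's method on small fleets.

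## 2 Description of the correction factors

### 2.1 Erlang moments

Let
$$
D_k=\frac{k!}{\lambda^k}\sum_{i=0}^k\frac{\lambda^i}{i!}=\int_0^\infty e^{-t}(1+t/\lambda)^k\,dt,\qquad D_0=1,\quad D_k=1+\frac k\lambda D_{k-1}.\tag{2.1}
$$
The integral formula follows by expanding the power. The number $1/D_k$ is the Erlang loss probability for $k$ servers, and
$$
r_k=\frac\lambda k\Big(1-\frac1{D_k}\Big)=\frac{D_{k-1}}{D_k}
$$
is the average workload of those servers. In particular $r=r_N$. These identities are classical; see [5]. The first equality of the next lemma is known as the Palm–Jacobæus formula.

**Lemma 2.1.** *Let $\theta=\lambda/(\lambda+Z)$, where $Z$ has density $e^{-t}(1+t/\lambda)^N/D_N$ on $(0,\infty)$. For $0\le j\le N$,*
$$
p_j=\frac{D_{N-j}}{D_N}=r_Nr_{N-1}\cdots r_{N-j+1}=\mathbb E\theta^j .
$$
*Furthermore:*

(a) *For $1\le n\le N$, we have $p_j\le p_n^{j/n}$ if $j\le n$, and $p_{j+1}\ge p_jp_n^{1/n}$ if $n\le j<N$.*

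(b) *The numbers $q_j=p_j-p_{j+1}$ are nonincreasing, and $p_j/(1+\lambda)\le q_j\le p_j$. In particular $Q_{j+1}\le Q_j/r$.*

(c) $0\le\min(1,\lambda/k)-r_k\le k^{-1/2}$ *for $k\ge1$.*

(d) $\operatorname{Var}K\le Nr$ *and* $\operatorname{Var}\theta\le1/(N-1)$.

**Proof.** The $j$th factorial moment of $K$ is
$$\lambda^j\,\frac{\sum_{i\le N-j}\lambda^i/i!}{\sum_{i\le N}\lambda^i/i!}.$$
Together with (2.1), this gives the displayed identities. Moment sequences are log-convex and $p_0=1$, which gives (a).

The numbers $q_j=\mathbb E[\theta^j(1-\theta)]$ are nonincreasing, and $q_j=p_j(1-r_{N-j})$. In the $k$-server system, the mean number of free servers is at least the probability that some server is free. Thus $k(1-r_k)\ge kr_k/\lambda$, that is, $1-r_k\ge1/(1+\lambda)$. This proves (b).

Let $K_k$ be the number of busy servers in that system. Then $\mathbb E[K_k(K_k-1)]=\lambda(\mathbb EK_k-k/D_k)$ and $\lambda/D_k=\lambda-kr_k$. Therefore
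$$
\operatorname{Var}K_k=kr_k-k^2(\lambda/k-r_k)(1-r_k).
$$
Both factors in parentheses are nonnegative. Since the variance is nonnegative, their product is at most $1/k$, and (c) follows.

The same identity gives $\operatorname{Var}K\le Nr$, which is equivalent to $N(N-1)p_2\le N^2r^2$. Hence $\operatorname{Var}\theta=p_2-r^2\le r^2/(N-1)$. ∎

### 2.2 Large fleets

The factors of fixed order tend to one, but those of order comparable to $N$ are exponentially large.

**Lemma 2.2.** *Let $N\to\infty$ with $\lambda/N\to\rho\in(0,1)$ and $n/N\to\alpha\in(0,1)$. Then $r\to\rho$, $p_n\to0$, $Q_j\to1$ for each fixed $j$, and*
$$
r\,p_n^{-1/n}\to a_*,\qquad Q_n^{-1/n}\to a_* .
$$
*Let $a_N\ge0$ converge to $\bar a<\infty$.*

(a) *If $\bar a<a_*$, then $\sum_{j<n}Q_ja_N^j\to1/(1-\bar a)$ and $p_n(a_N/r)^n\to0$.*

(b) *If $\bar a>a_*$, then $Q_na_N^n\to\infty$ and $Q_{n-1}a_N^{n-1}\to\infty$.*

**Proof.** By Lemma 2.1(c), $r_{N-j}\to\rho$ for fixed $j$. This gives $r\to\rho$ and $Q_j\to1$. The same estimate is uniform in $j<n$, so
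$$
\frac1n\log p_n=\frac1n\sum_{j<n}\log r_{N-j}\longrightarrow-\frac1\alpha\int_0^\alpha\log^+\frac{1-t}\rho\,dt .
$$
The integrand is positive near $0$, and it is less than $\log(1/\rho)$ for $t>0$. Hence $\rho<a_*<1$, $p_n\to0$ and $rp_n^{-1/n}\to a_*$. Lemma 2.1(b) then gives $Q_n^{-1/n}\to a_*$. Since $Q_{n-1}\ge rQ_n$, part (b) follows.

For $j\le n$, Lemma 2.1 gives
$$
(1-r)\,Q_ja_N^j\le p_j(a_N/r)^j\le\big(a_Np_n^{1/n}/r\big)^j .
$$
The last base tends to $\bar a/a_*$, so (a) follows by dominated convergence. ∎

### 2.3 Proof of Theorem 1.2

A solution of either kind satisfies $x_i=\gamma\varphi(R_i(x))$ for some $\gamma>0$, with $\gamma=1$ in the plain case. In particular $x_i\le\gamma$ for all $i$.

Let $g$ be the left side of (1.5), and put $c=rp_n^{-1/n}>r$. Suppose that $g\ge(1+\varepsilon)c$. Then $\gamma\ge(1+\varepsilon)c$ as well. Define
$$
w_j=p_j\,r^{-j}\,x_{\sigma(1)}\cdots x_{\sigma(j)},
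$$
so that $w_n=(g/c)^n\ge(1+\varepsilon)^n$.

Assume that $w_j\ge(1+\varepsilon)^n$ for some $j$ with $n\le j<N$. Keeping only the list $\sigma$ and using Lemma 2.1(b), we get
$$
R_{\sigma(j+1)}(x)\ge\frac{\lambda_\sigma w_j}{1+\lambda}\ge\frac1\varepsilon .
$$
Consequently
$$
x_{\sigma(j+1)}\ge\frac\gamma{1+\varepsilon}\ge c.\tag{2.2}
$$
By Lemma 2.1(a), $w_{j+1}/w_j\ge p_n^{1/n}c/r=1$. Induction gives (2.2) for all $n\le j<N$.

For a plain solution this is the stated alternative. For a normalized solution, the first $n$ coordinates along $\sigma$ have average at least $g>c$, and all the others are at least $c$. This contradicts $\sum_ix_i=Nr$. ∎

## 3 Stability and accuracy for a station with a reserve

### 3.1 Reduction to one dimension

**Lemma 3.1.** *If exchanging units $i$ and $l$ leaves the rates invariant, then $x_i=x_l$ for every plain or normalized solution.*

**Proof.** By symmetry, $R_i(x)=C+C'x_l$ and $R_l(x)=C+C'x_i$, where $C,C'\ge0$ depend only on the other coordinates. If $x_i>x_l$, then $R_i(x)\le R_l(x)$ and hence $x_i\le x_l$, a contradiction. The case $x_l>x_i$ is the same. ∎

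In the system of Section 1.1.1, all solutions are therefore constant on $A$ and on $B$. So are the iterates $x^t$. On such vectors with total $Nr$, the map $\mathcal L$ reduces to
$$
h_N(a)=\frac{Nr\,\varphi(R_A)}{n\varphi(R_A)+m\varphi(R_B)},\qquad0\le a\le\frac{Nr}n,
$$
where (1.4) is evaluated at $b=(Nr-na)/m$. This map converges to a step function.

**Proposition 3.2.** *In the setting of Theorem 1.3, let $a_N\in[0,Nr/n]$ converge to $\bar a$. Then $h_N(a_N)\to\ell$ if $\bar a<a_*$, and $h_N(a_N)\to\rho$ if $\bar a>a_*$.*

**Proof.** If $\bar a>a_*$, Lemma 2.2(b) shows that $R_A$ and $R_B$ tend to infinity. Hence $h_N(a_N)-r\to0$.

Suppose that $\bar a<a_*$, and write
$$
R_B=\frac\lambda{m(1-r)}\sum_{j<m}q_{n+j}\,(a_N/r)^n(b/r)^j .
$$
If $b\le r$, the product $(a_N/r)^n(b/r)^j$ is at most $(a_N/r)^n$. If $b>r$, it is at most $(a_N/r)^n(b/r)^m$, which is at most $1$ by the arithmetic–geometric mean inequality. Since $\sum_{j<m}q_{n+j}\le p_n$, Lemma 2.2 gives $R_B\to0$.

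On the other hand, $R_A\ge\lambda/n\to\ell>0$. Thus $h_N(a_N)=(1+o(1))Nr/n\to\ell$. ∎

### 3.2 Proof of Theorem 1.3

Station $A$ is itself an Erlang loss system with $n$ servers. Its exact workloads equal $r_n$, which tends to $\ell$ by Lemma 2.1(c). Those of $B$ equal $(Nr-nr_n)/m$, which tends to $0$.

**Part 1.** Let $\bar a$ be a limit point of fixed points of $h_N$. Then $\bar a\le\ell$. By Proposition 3.2, $\bar a>a_*$ would imply $\bar a=\rho<a_*$, so this case is impossible. Likewise, $\bar a<a_*$ implies $\bar a=\ell$. Hence $\bar a=\min(\ell,a_*)$. The limit of $b$ follows from $na+mb=Nr$.

**Part 2.** A plain solution satisfies
$$\frac a{1-a}=\frac\lambda n\sum_{j<n}Q_ja^j .$$
Let $\bar a$ be a limit point of $a$. If $\bar a<1$, Fatou's lemma gives $\bar a/(1-\bar a)\ge\ell/(1-\bar a)$. So in every case $\bar a\ge\ell>a_*$. By Lemma 2.2(b), $R_A$ and $R_B$ tend to infinity, and therefore $(a,b)\to(1,1)$.

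**Part 3.** We may assume that $\delta<\min(a_*-\rho,\ell-a_*)$. Intersect $[\rho-\delta,\rho+\delta]$ and $[\ell-\delta,\ell+\delta]$ with the domain of $h_N$. By Proposition 3.2 and compactness, for all large $N$ the map $h_N$ sends each of these intervals into the other. The starting value $r$ lies in the first. ∎

## 4 A conservative approximation

### 4.1 Description of the model

The closure (1.7) treats the units as independent given the common variable $\theta$. It then rescales the flows so that the accepted traffic has its exact value $Nr=\lambda(1-p_N)$.

The function $f$ takes values in $[0,1]$ and is nondecreasing in both arguments. It can be written
$$
f(u,\theta)=u+s(u)(\theta-r),\qquad s(u)=\min\Big(\frac ur,\frac{1-u}{1-r}\Big)\in[0,1].\tag{4.1}
$$
In particular $\mathbb Ef(u,\theta)=u$. The integrands in (1.7) are polynomials in $\theta$ of degree at most $N$. Hence $F$ can be evaluated from $p_0,\dots,p_N$ with $O(N^2)$ arithmetic operations per list of positive rate.

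Put $\Pi_S(x)=\mathbb E\prod_{l\in S}f(x_l,\theta)$, and write $\Pi(x)$ when $S$ is the whole fleet. Telescoping along each list gives $\sum_iG_i=\lambda(1-\Pi)$. Therefore
$$
F_i(x)=\kappa(x)\,G_i(x),\qquad\kappa(x)=\frac{1-p_N}{1-\Pi(x)}.\tag{4.2}
$$
We use these formulae on the larger set $\mathcal X^-=\{x\in[0,1]^N:\sum_ix_i\le Nr\}$.

**Lemma 4.1.** *On $\mathcal X^-$, the function $\kappa$ is well defined and nondecreasing, and $1-p_N\le\kappa\le1$.*

**Proof.** Let $\bar s\in[0,1]$ be the average of the numbers $s(x_l)$. The arithmetic–geometric mean inequality, (4.1) and convexity give
$$
\Pi(x)\le\mathbb E\big(r+\bar s(\theta-r)\big)^N\le(1-\bar s)r^N+\bar s\,\mathbb E\theta^N\le p_N<1 .
$$
Since $\Pi$ is nonnegative and nondecreasing, the claims follow. ∎

At $x=(r,\dots,r)$ we have $f(r,\theta)=\theta$ and $\kappa=1$. A list with $|S(\sigma,i)|=j$ then contributes $\lambda_\sigma(p_j-p_{j+1})=\lambda_\sigma Q_jr^j(1-r)$ to $F_i$. This proves part 1 of Theorem 1.4.

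### 4.2 Convergence analysis

We first show that $T$ preserves the coordinatewise order on $\mathcal X^-$. It suffices to consider $x\le x'$ differing in one coordinate $i$.

For $l\ne i$, both $G_l$ and $\kappa$ are nondecreasing in $x_i$, so $F_l(x')\ge F_l(x)$. For the coordinate $i$,
$$
G_i(x)-G_i(x')\le\lambda\,\mathbb E\big[f(x_i',\theta)-f(x_i,\theta)\big]=\lambda(x_i'-x_i).
$$
By Lemma 4.1,
$$F_i(x')\ge\kappa(x)G_i(x')\ge F_i(x)-\lambda(x_i'-x_i).$$
Hence $T(x')\ge T(x)$.

We also have $0\le F_i(x)\le\lambda(1-x_i)$, so $0\le T_i(x)\le1$. Moreover
$$
\sum_iT_i(x)=\frac{\lambda\sum_ix_i+Nr}{1+\lambda}.\tag{4.3}
$$
Thus $T(\mathcal X)\subset\mathcal X$.

We pass from order preservation to contraction by the argument of Crandall and Tartar [2]. Let $x,x'\in\mathcal X$, and let $z\in\mathcal X^-$ be their coordinatewise minimum. Both $T(x)$ and $T(x')$ dominate $T(z)$. By (4.3),
$$
\|T(x)-T(x')\|_1\le\sum_i\big(T_i(x)+T_i(x')-2T_i(z)\big)=\frac\lambda{1+\lambda}\|x-x'\|_1 .
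$$
The maps $T$ and $F$ have the same fixed points, so Banach's theorem gives the unique solution $x^*$. The contraction also gives
$$\|x-x^*\|_1\le(1+\lambda)\|x-T(x)\|_1=\|x-F(x)\|_1 .$$
This proves part 2 of Theorem 1.4. ∎

### 4.3 Error analysis

Fix $d$, and consider the flows of independent units truncated at rank $d$:
$$
H_i(x)=\sum_{\sigma:\,|S(\sigma,i)|<d}\lambda_\sigma(1-x_i)\prod_{l\in S(\sigma,i)}x_l .
$$
We show that $x^*$ is an approximate subsolution of $x=H(x)$ and that $y$ is an approximate supersolution. The next lemma shows that these local errors are not amplified.

**Lemma 4.2.** *Let $x,x'\in[0,1]^N$ and $e,e'\in[0,\infty)^N$ satisfy $x\le H(x)+e$ and $x'\ge H(x')-e'$. Then*
$$\sum_i(x_i-x_i')^+\le\sum_i(e_i+e_i').$$

**Proof.** Each $H_i$ is nondecreasing in the coordinates other than $i$. The sum
$$\sum_iH_i(x)=\sum_\sigma\lambda_\sigma\big(1-x_{\sigma(1)}\cdots x_{\sigma(d)}\big)$$
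is nonincreasing in $x$.

Let $I=\{i:x_i>x_i'\}$, and let $z$ be the coordinatewise minimum of $x$ and $x'$. For $i\notin I$ we have $H_i(z)\le H_i(x)$, whereas $\sum_iH_i(z)\ge\sum_iH_i(x)$. Hence $\sum_{i\in I}H_i(x)\le\sum_{i\in I}H_i(z)$. For $i\in I$ we have $H_i(z)\le H_i(x')$. It remains to subtract the two hypotheses and sum over $I$. ∎

**The local error of $x^*$.** Let $|S|=j$. By (4.1), the second derivative of $\theta\mapsto\prod_{l\in S}f(x_l,\theta)$ is at most $j(j-1)$ on $[0,1]$. Taylor's formula at $\theta=r$ yields
$$
\Pi_S(x)\le\prod_{l\in S}x_l+\binom j2\operatorname{Var}\theta.\tag{4.4}
$$
Since $f$ is nondecreasing in $\theta$, Chebyshev's covariance inequality bounds the expectation in (1.7) by $(1-x_i)\Pi_{S(\sigma,i)}(x)$. We use this bound and (4.4) for the ranks $1,\dots,d$.

Along a list $\sigma$, the expectations of rank greater than $d$ telescope. Their sum is at most $\Pi_{\{\sigma(1),\dots,\sigma(d)\}}(x)$, to which (4.4) applies again.

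By Lemma 4.1, $x^*=F(x^*)\le G(x^*)$. Also $\sum_{j\le d}\binom j2\le d^3/6$. With Lemma 2.1(d), we obtain $x^*\le H(x^*)+e$, where $e\ge0$ and
$$
\sum_ie_i\le\lambda\|x^*\|_\infty^d+\frac{\lambda d^3}{6(N-1)}.\tag{4.5}
$$

**The local error of $y$.** We use the following consequence of Harris' theorem [4]. Consider an irreducible Markov chain on $\{0,1\}^N$ that changes one coordinate at a time, with upward rates nondecreasing and downward rates nonincreasing in the other coordinates. Under its stationary law, any two nondecreasing functions have nonnegative covariance.

The hypercube chain satisfies these hypotheses. Its downward rates equal $1$, and its upward rate at $i$ is $\sum_\sigma\lambda_\sigma\xi_{S(\sigma,i)}$, where $\xi_S=\prod_{l\in S}\xi_l$.

It follows that $C_{il}=\operatorname{Cov}(\xi_i,\xi_l)\ge0$ and $\mathbb E\xi_S\ge\prod_{l\in S}y_l$. The function $\sum_{l\in S}\xi_l-\xi_S$ is also nondecreasing. As in Newman [11], this gives $\operatorname{Cov}(\xi_S,\xi_i)\le\sum_{l\in S}C_{il}$. Therefore
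$$
\mathbb E[\xi_S(1-\xi_i)]\ge(1-y_i)\prod_{l\in S}y_l-\sum_{l\in S}C_{il}.
$$
Insert this in (1.1) and discard the ranks greater than $d$. We get $y\ge H(y)-e'$, where $e'\ge0$ and
$$
\sum_ie_i'\le\omega_d\sum_{i<l}C_{il}\le\frac{\omega_d}2\operatorname{Var}K\le\frac{N\omega_d}2.\tag{4.6}
$$

**End of the proof of Theorem 1.4.** The vectors $x^*$ and $y$ have the same total, so $\|x^*-y\|_1=2\sum_i(x_i^*-y_i)^+$. Lemma 4.2, (4.5) and (4.6) give part 3.

In the setting of Theorem 1.3, uniqueness and symmetry show that $x^*$ takes constant values $a$ on $A$ and $b$ on $B$. Summing (4.2) over $A$ gives
$$
a=\frac\lambda n\,\kappa(x^*)\big(1-\mathbb Ef(a,\theta)^n\big).
$$
Here $\kappa(x^*)\to1$, because $1-p_N=Nr/\lambda\to1$. Every limit point $\bar a$ of $a$ is at most $\ell$.

Suppose that $\bar a<\ell$, so that $\bar a<1$. By (4.1) and Lemma 2.1(d), $f(a,\theta)\to\bar a$ in probability along the subsequence. Then $\mathbb Ef(a,\theta)^n\to0$, which forces $\bar a=\ell$, a contradiction. Hence $a\to\ell$ and $b=(Nr-na)/m\to0$. These are also the limits of the exact workloads. ∎

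## 5 Appendix

### 5.1 Proof of Theorem 1.1, parts 1 and 2

Here $N=20$ and $\lambda=10$. Put $\Delta_k=D_k-D_{k-1}$. By Lemma 2.1,
$$Q_jr^j=\Delta_{20-j}/\Delta_{20}.$$
The recursion (2.1) produces terminating decimals. It gives $0.499<r<0.5$, $\Delta_{10}=1$, and the following values, each with error at most $0.0005$.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\Delta_k$ | 0.100 | 0.120 | 0.146 | 0.180 | 0.227 | 0.291 | 0.381 | 0.511 | 0.704 | 1.000 |
| $\Delta_{10+k}$ | 1.466 | 2.225 | 3.505 | 5.743 | 9.800 | 17.440 | 32.387 | 62.781 | 127.007 | 268.016 |

Define two polynomials, both increasing on $[0,\infty)$:
$$
U(u)=\sum_{j=0}^9\Delta_{20-j}u^j,\qquad V(u)=\sum_{k=1}^{10}\Delta_ku^k .
$$
Allowing for the rounding, the table gives
$$
U(1)>530,\quad U(1.2)<675,\quad U(1.84)>2400,\quad U(2)<3770,
$$
$$
V(1)<3.67,\quad V(1.2)<16,\quad V(2)<1600 .
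$$
We also use $268<\Delta_{20}<268.1$, $1.84^{10}>444$ and $1.2^{19}<32$.

**Part 1.** Write $a=ru$ and $b=r(2-u)$. Since $u(2-u)\le1$, formula (1.4) gives
$$
\Delta_{20}R_A=U(u),\qquad u^{10}\le\Delta_{20}R_B\le V(u).
$$
One step of (1.3) replaces $u$ by
$$
u'=\frac2{1+\tau},\qquad\tau=\frac{\varphi(R_B)}{\varphi(R_A)}=\frac{1+1/R_A}{1+1/R_B}.
$$

If $1\le u\le1.2$, then
$$
0<\tau<\frac{1+268.1/530}{1+268/16}<0.085,
$$
so $u'\in[1.84,2]$.

If $1.84\le u\le2$, then $\tau<1$ because $V(2)<U(1.84)$. Also
$$
\tau>\frac{1+268/3770}{1+268.1/444}>\frac23 ,
$$
so $u'\in[1,1.2]$.

The algorithm starts at $u=1$. It therefore alternates forever between $a\in[r,1.2r]\subset[0.49,0.60]$ and $a\in[1.84r,2r]\subset[0.91,1]$. The exact workload is $D_9/D_{10}=0.785\ldots$

**Part 2.** Each unit occupies each rank in exactly one list. A constant vector with value $ru<1$ is therefore a plain solution if and only if
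$$
\psi(u):=\frac1{2\Delta_{20}}\sum_{j=0}^{19}\Delta_{20-j}u^j-\frac{ru}{1-ru}=0 .
$$
Since $D_{20}-1=2D_{19}$ and $r=D_{19}/D_{20}$, we have $\psi(1)=0$. Moreover,
$$
\psi(1.2)<\frac{675+32\cdot3.67}{536}-1.49<0,\qquad\psi(1.84)>\frac{0.1\cdot1.84^{19}}{537}-11.5>0 .
$$
Finally, $\psi(u)\to-\infty$ as $u\uparrow1/r$. There are thus further zeros in $(1.2,1.84)$ and in $(1.84,1/r)$. ∎

### 5.2 Proof of Theorem 1.1, part 3

Here $\rho=1/4$ and $\alpha=1/(4M)$, so
$$
a_*=\exp\Big(\frac1\alpha\int_0^\alpha\log(1-t)\,dt\Big)>1-\alpha>\frac34 .
$$
Set
$$
b_0=\frac{1-a_*}4,\qquad z_0=\frac{b_0}7,\qquad\bar\gamma=\frac{a_*}{\varphi\big(\frac1{1-a_*}+\frac{z_0}4\big)} .
$$
Since $\varphi(1/(1-u))=1/(2-u)$, we have $\bar\gamma<a_*(2-a_*)$. We can therefore fix $c\in(1/3,a_*)$ with $c(2-c)>\bar\gamma$.

Let $W$ be a nonempty set of stations. For $(z,a')$ in the rectangle $[z_0,3M]\times[1/3,c]$, define a vector $x$ as follows:

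- it equals $a=(z/Q_n)^{1/n}$ on the stations of $W$;
- it equals $a'$ on the other stations;
- on the reserve it equals
$$b=\frac{4Mr-|W|a-(M-|W|)a'}{3M}.$$

Then $\sum_ix_i=Nr$. By Lemma 2.2, $a\to a_*$ uniformly on the rectangle, and $r\to1/4$. Thus $b$ lies between $(1-a_*)/3-o(1)$ and $2/9+o(1)$. For large $n$ we have
$$
r<a'<a<1,\qquad a>\tfrac34,\qquad b_0\le b\le0.9\,r .
$$

**The rates.** By symmetry, $R_i(x)$ takes one value $R$ on the stations of $W$, one value $R'$ on the other stations, and one value $R_B$ on the reserve.

A call that reaches a foreign station has already listed the whole reserve. The units missing from its prefix therefore all have $x_l>r$. Hence the product of $x_l/r$ over the prefix is at most the product over the fleet, which is at most $1$. Such calls contribute at most $p_n/(1-r)=o(1)$ to $R$ and to $R'$. Uniformly on the rectangle,
$$
R=\sum_{j<n}Q_ja^j+o(1),\qquad R'=\sum_{j<n}Q_j(a')^j+o(1),\qquad R,R'\ge1 .
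$$
For the reserve, the inequalities $Q_{n+j}\le Q_nr^{-j}$ and $b\le0.9r$ give
$$
\frac z{3M}\le R_B=\frac{|W|a^n+(M-|W|)(a')^n}{3M}\sum_{j<3Mn}Q_{n+j}b^j\le\frac{10z}3 .
$$

Put $\gamma=a/\varphi(R)$, so that $3/4<\gamma<2$. The last term of the sum for $R$ is $Q_{n-1}a^{n-1}\ge rz\ge rz_0$. Keeping this term and any fixed number of initial terms, we find that, uniformly on the rectangle,
$$
\liminf R\ge\frac1{1-a_*}+\frac{z_0}4,\qquad\text{and hence}\qquad\limsup\gamma\le\bar\gamma .
$$

**The fixed point.** Consider the continuous functions
$$E_1=\gamma\varphi(R_B)-b,\qquad E_2=a'-\gamma\varphi(R').$$
For large $n$, they have the following signs on the sides of the rectangle.

- At $z=z_0$, we have $E_1\le20z_0/3-b_0<0$.
- At $z=3M$, we have $R_B\ge1$, so $E_1>3/8-b>0$.
- At $a'=1/3$, we have $E_2<1/3-3/8<0$.
- At $a'=c$, Lemma 2.2(a) gives $\varphi(R')\to1/(2-c)$. Hence $\liminf E_2\ge c-\bar\gamma/(2-c)>0$, uniformly in $z$.

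The Poincaré–Miranda theorem [7] states that two continuous functions with these signs on opposite sides of a rectangle have a common zero. If $W$ contains every station, we omit $a'$ and $E_2$ and apply the intermediate value theorem to $E_1$.

At the zero, $x_i=\gamma\varphi(R_i(x))$ for every $i$, and $\sum_ix_i=Nr$. Thus $x=\mathcal L(x)$ and $x\in(0,1)^N$. This solution equals $a_*+o(1)$ on the stations of $W$ and is at most $c$ on the other stations. For large $n$, the $2^M-1$ choices of $W$ therefore give solutions at mutual distance at least $(a_*-c)/2$. ∎
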